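\documentclass[12pt]{article}
\usepackage{latexsym}

\newtheorem{df}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\bd}{\partial}
\newcommand{\St}{{\rm St}}
\newcommand{\Int}{{\rm int}\,}
\newcommand{\cl}{{\rm cl}}

\begin{document}
\title{On open 3-manifolds semi-dominated by geometrically simply
connected polyhedra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Funar--Thickstun characterization of the
open 3-manifolds which are $H_3$-semi-dominated by a geometrically
simply connected polyhedron. Its only non-elementary ingredient is the
sphere theorem.
\end{abstract}

\vspace{0.3cm}
{\em AMS Subj. Classification} (2020): 57 K 30, 57 M 10.

\vspace{0.3cm}
{\em Keywords and phrases}: $H_3$-semi-dominated, simple-ended, folding,
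geometric simple connectivity, simple connectivity at infinity.

\section{Introduction}
The starting point of this note is \cite{FT}, which extends theorems of
Po\'enaru \cite{Po2} and Funar \cite{Fun} as follows.

\begin{theo}
{\rm (L.~Funar and T.L.~Thickstun)} If an open 3-manifold has the proper
homotopy type of a geometrically simply connected polyhedron, then it is
simply connected at infinity.
\end{theo}

Here a non-compact polyhedron is {\em geometrically simply connected}
(g.s.c.) when it has an exhaustion by compact simply connected
subpolyhedra. It is {\em simply connected at infinity} (s.c.i.) when each
compactum $C$ lies in a compactum $C'$ such that loops missing $C'$
contract in the complement of $C$.

Theorem 1.1 is deduced in \cite{FT} from a stronger result, restated
below as Theorem 2.1, and it is this result that we reprove. The original
proof carries a list of conditions, an ``admissible pair'', up a tower of
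universal coverings. It then uses the prime decomposition and the sphere
theorem to find embedded spheres, and theorems of Thom and Epstein to
control the fundamental group. The converse is referred to the methods
of Wall \cite{Wa}.

We replace the tower by one observation (Lemma 3.2): {\em once the map
has been folded to an immersion, a relative 3-cycle forces it to be a
finite covering over a prescribed compactum.} The same finite covering
shows that the fundamental group is finite. Of the results just listed
only the sphere theorem remains, and one application of it serves for
both directions of the theorem.

\begin{rem}{\rm
The other devices used here are borrowed. Folding is due to Stallings
\cite{St1} for graphs and to Po\'enaru \cite{Po1} for complexes, and the
thickening of an immersed complex is classical \cite{HP}. Immersed simply
connected 3-manifolds are the basis of \cite{Po2}; see also the survey
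\cite{OP}, the related work on the QSF property \cite{BM,St2}, and the
treatment of proper homotopy domination in \cite{FG}. As we recall it,
\cite{St2} already combines folding with the sphere theorem. Po\'enaru
uses a cross-section of the map to obtain immersions that are one-to-one
over any given compactum. Under the hypothesis of Theorem 2.1 such
immersions need not exist, since the 3-manifold need not be simply
connected; Lemma 3.2 takes the place of that step. From \cite{FT} we keep
two ideas: enclosing the preimage of a compactum in a connected set, and
testing compactness by intersection with a proper ray.}
\end{rem}

\noindent {\bf Provisos}: As in \cite{FT}, spaces and maps are piecewise
linear and homology is integral. The letter $U$ always denotes an open,
connected, orientable 3-manifold. Simply connected spaces are connected,
and $\St(y)$ is the closed star of a vertex $y$.

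\section{Statement of results}
The first two definitions come from \cite{FT}.

\begin{df}{\rm
A proper map $f:P\to U$ is {\em $H_3$-nontrivial} if
$f_*:H_3(P,P-C)\to H_3(U,U-L)$ is non-zero for all non-empty compacta
$C\subset P$ and $L\subset U$ with $f^{-1}(L)\subset C$. When such a map
exists, $U$ is {\em $H_3$-semi-dominated} by $P$.}
\end{df}

\begin{df}{\rm
Call a compact connected 3-submanifold {\em sphere-bounded} if its
boundary is a union of 2-spheres. The manifold $U$ is {\em simple-ended}
if it is exhausted by sphere-bounded submanifolds.}
\end{df}

\begin{df}{\rm
An immersion (i.e.\ a locally injective map) $g:M\to U$ of a compact
3-manifold {\em engulfs} a compact connected subpolyhedron $K\subset U$
if $K\subset g(M)-g(\bd M)$. In this case $g^{-1}(K)\to K$ is a local
homeomorphism of compact spaces, hence a finite covering.}
\end{df}

\begin{rem}{\rm
Let $N$ be a sphere-bounded submanifold in the interior of a connected
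3-manifold $Z$. By van Kampen's theorem, the fundamental groups of $N$
and of the components of $\cl(Z-N)$ are free factors of $\pi_1(Z)$. In
particular, if $Z$ is simply connected then so are all these pieces.
Hence a simply connected, simple-ended 3-manifold is s.c.i.}
\end{rem}

\begin{theo}
{\rm (\cite{FT}, Theorem 2.1)} The following are equivalent for an open,
connected, orientable 3-manifold $U$.
\begin{enumerate}
\item Some g.s.c.\ polyhedron $H_3$-semi-dominates $U$.
\item $U=W\# Q$, where $W$ is an open 3-manifold which is simply
connected and s.c.i., and $Q$ is a closed orientable 3-manifold with
$\pi_1(Q)$ finite.
\end{enumerate}
\end{theo}

\begin{rem}{\rm
Theorem 1.1 follows as in \cite{FT}. Let $P$ be g.s.c.\ and let
$f:P\to U$ have a proper homotopy inverse $k$. (Such a 3-manifold is
simply connected, so orientable.) Given $L$ and $C\supset f^{-1}(L)$,
choose a compactum $C'\supset k^{-1}(C)$ so large that the homotopy from
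$f\circ k$ to the identity keeps $U-C'$ off $L$. Then
$f_*k_*:H_3(U,U-C')\to H_3(U,U-L)$ preserves orientation classes, so
$f_*\neq 0$ on $H_3(P,P-C)$. Thus $U=W\#Q$, which is s.c.i.\ because $W$
is.}
\end{rem}

The proof of Theorem 2.1 is divided into three propositions.

\begin{prop}
If a g.s.c.\ polyhedron $H_3$-semi-dominates $U$, then every compact
connected subpolyhedron of $U$ is engulfed by an immersion of a compact
simply connected 3-manifold.
\end{prop}

\begin{prop}
Suppose that $g:M\to U$ engulfs $K$ and takes every loop in $\bd M$ to a
loop that contracts in $U-K$. Then $K$ lies in the interior of a
sphere-bounded submanifold of $U$.
\end{prop}

\begin{prop}
If $U$ is simple-ended and satisfies the conclusion of Proposition 2.1,
then it satisfies condition (2) of the theorem.
\end{prop}

\noindent {\it Proof of Theorem 2.1 from the Propositions:}
Assume (1). By Poincar\'e duality, the boundary of a compact simply
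connected 3-manifold consists of spheres. So Proposition 2.2 applies to
the immersions given by Proposition 2.1, and $U$ is simple-ended.
Proposition 2.3 now gives (2).

Assume (2). Since $W$ is s.c.i., each compact connected subpolyhedron
$K\subset W$ lies in the interior of a compact 3-submanifold $M$ such
that loops in $\bd M$ contract in $W-K$. Apply Proposition 2.2 to the
inclusion of $M$. With Remark 2.1, this gives an exhaustion of $W$ by
compact simply connected submanifolds $N_i$. For large $i$ the manifolds
$N_i\#Q$ exhaust $U$, and their inclusions induce isomorphisms onto the
finite group $\pi_1(U)\cong\pi_1(Q)$. Their preimages in the universal
covering $\widetilde U$ are therefore compact and simply connected, so
$\widetilde U$ is g.s.c. The projection $\widetilde U\to U$ is proper and
multiplies orientation classes by $|\pi_1(Q)|$. It is thus
$H_3$-nontrivial. $\Box$

\section{Proof of Proposition 2.1}
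In the two lemmas $U$ carries a fixed triangulation. A simplicial map
$g:Y\to U$ is {\em folded} if it is injective on the star of every
vertex. A vertex $y$ of $Y$ is then {\em full} if $g$ maps $\St(y)$ onto
$\St(g(y))$. We say that $y$ lies {\em over} a set $L$ if $g(y)\in L$.

\begin{lemma}
Let $f:X\to U$ be a simplicial map of a finite simply connected complex.
Then $f=g\circ h$, where $h$ is a simplicial map onto a finite simply
connected complex $Y$ and $g:Y\to U$ is folded.
\end{lemma}
{\it Proof:} Among the simplicial factorizations $f=g\circ h$ with $h$
onto and $Y$ simply connected (for instance $Y=X$), choose one in which
$Y$ has the fewest vertices. Suppose that $g(a)=g(b)$ for distinct
vertices $a,b$ of some star $\St(y)$. Identify $a$ with $b$, and let $Y'$
be the complex whose simplices are the images of those of $Y$. Then $g$
factors through $Y'$.

An edge loop in $Y'$ lifts, edge by edge, to a loop in $Y$ which may jump
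between $a$ and $b$. Bridge each jump by the path $a,y,b$ or its reverse.
In $Y'$ such a bridge is constant or runs out and back along one edge. So
the given loop is homotopic to the image of a loop of $Y$. Hence $Y'$ is
simply connected, contrary to the choice of $Y$. $\Box$

\begin{lemma}
Let $g:Y\to U$ be folded and let $K\subset L$ be non-empty connected
subcomplexes of $U$. Suppose the following.
\begin{enumerate}
\item The vertices over $K$ all belong to a connected subcomplex $B$ with
$g(B)\subset L$.
\item There is a 3-chain $c$ in $Y$ such that some tetrahedron of $c$ has
a vertex over $L$, but no triangle of $\bd c$ does.
\end{enumerate}
Then $K\subset g(Y)$ and every vertex over $K$ is full.
\end{lemma}
{\it Proof:} Let $S$ be the set of vertices over $L$ that belong to a
tetrahedron of $c$. It is non-empty. For $y\in S$, consider the part of
$c$ made of tetrahedra containing $y$. Its boundary misses $y$. Since $g$
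embeds $\St(y)$, its image is the cone on a non-zero 2-cycle in the link
of $g(y)$. That link is a 2-sphere, so the cycle involves all its
triangles. The tetrahedra of $c$ at $y$ therefore map onto
$\St(g(y))$, and so they make up all of $\St(y)$. This shows:
\begin{quote}
{\em every $y\in S$ is full, and its neighbors over $L$ belong to $S$.}
\end{quote}
Consequently an edge path in $L$ starting at $g(y)$, $y\in S$, lifts to a
path with vertices in $S$. Since $L$ is connected, $S$ has a vertex over
each vertex of $K$. These vertices are full, so $K\subset g(Y)$. They
also lie in $B$, which is connected and lies over $L$. Hence $S$ contains
all vertices of $B$, and in particular all vertices over $K$. $\Box$

\vspace{0.3cm}
\noindent {\it Proof of Proposition 2.1 from the Lemmas:}
Let $f:P\to U$ be $H_3$-nontrivial with $P$ g.s.c., and let $K\subset U$
be a compact connected subpolyhedron. Choose non-empty compact connected
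subpolyhedra, first $A\supset f^{-1}(K)$ in $P$ and then
$L\supset K\cup f(A)$ in $U$. The map
$H_3(P,P-f^{-1}(L))\to H_3(U,U-L)$ is non-zero. As homology has compact
supports and $P$ is g.s.c., there are compact subpolyhedra
$D\subset X\subset P$ such that $X$ is simply connected, $A\subset X$,
$f(D)\cap L=\emptyset$, and
\[ f_*:H_3(X,D)\to H_3(U,U-L) \]
is non-zero. Triangulate $X$ and $U$ so that $f|_X$ is simplicial and
$A,D,K,L$ are subcomplexes. Let $z$ be a simplicial 3-cycle of $(X,D)$
with $f_*[z]\neq0$.

Write $f|_X=g\circ h$ as in Lemma 3.1, and put $B=h(A)$ and
$c=h_{\#}z$. Condition (1) of Lemma 3.2 holds because $h$ is onto.
Condition (2) holds because $g_{\#}c=f_{\#}z$ is non-zero in
$H_3(U,U-L)$, while $\bd c$ lies in $h(D)$. So $K\subset g(Y)$ and the
vertices over $K$ are full.

It remains to thicken $Y$ in the standard way. For a simplex $s$ of $U$,
let the handle $H_s$ be the star of its barycenter in the second
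barycentric subdivision. Two handles meet exactly when their simplices
are incident, i.e.\ one is a face of the other. The handles belonging to
a subcomplex form a regular neighborhood of it, and the other handles
miss it. Take a copy of $H_{g(\sigma)}$ for each simplex $\sigma$ of $Y$,
and glue the copies for incident $\sigma,\tau$ along
$H_{g(\sigma)}\cap H_{g(\tau)}$. Call the result $M$.

If $y$ is a vertex of $\sigma$, all simplices incident with $\sigma$ lie
in $\St(y)$, which $g$ embeds. So the gluing forces no further
identifications, and near the handle of $\sigma$ the space $M$ is a copy
of the regular neighborhood of $g(\St(y))$. Thus $M$ is a compact
3-manifold, it is a regular neighborhood of $Y$, and $g$ extends to an
immersion of $M$ in $U$. In particular $M$ is simply connected. Finally,
if $H_{g(\sigma)}$ meets $K$, then $g(\sigma)\subset K$ and the vertices
of $\sigma$ are full. All adjacent handles are then present, so the
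handle of $\sigma$ lies in $\Int M$. Hence $g$ engulfs $K$. $\Box$

\section{Proof of Proposition 2.2}
We use the sphere theorem of Papakyriakopoulos \cite{Pa} in Whitehead's
form (\cite{Wh}; see \cite{He}, Theorem 4.3).

\begin{quote}
{\em If $Z$ is a connected orientable 3-manifold and $G$ is a proper
$\pi_1(Z)$-invariant subgroup of $\pi_2(Z)$, then $Z$ contains an
embedded 2-sphere whose class is not in $G$.}
\end{quote}

Orient $M$ by means of $g$. By hypothesis, the restriction of $g$ to a
component of $\bd M$ lifts to the universal covering of a component of
$U-K$, where the Hurewicz theorem applies. So $g|_{\bd M}$ is homologous
in $U-K$ to a sum of singular 2-spheres $s_1,\dots,s_m$. (If $\bd M$
consists of spheres there is nothing to prove here.) Let $V\subset U-K$
be a compact 3-submanifold containing the $s_j$ in its interior.

Since $H_2(V)$ has finite rank, there is a maximal family $\Sigma$,
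possibly empty, of disjoint embedded 2-spheres in $\Int V$ whose classes
in $H_2(V)$ are linearly independent. Remove from $U$ a thin open
bicollar of $\Sigma$, and let $N$ be the component containing $K$ of what
is left. Its boundary consists of spheres, so we need only show that $N$
is compact.

If it is not, there is a proper ray $\rho$ which starts in $K$ and misses
$\Sigma$. Intersection number with $\rho$ is a homomorphism
$\lambda:H_2(U-K)\to{\bf Z}$, and it vanishes on every sphere of
$\Sigma$. Along a generic ray the number of $g$-preimages changes by the
sign of each crossing with $g|_{\bd M}$. This number is positive at the
start and eventually zero. Hence $\lambda(g|_{\bd M})\neq 0$, and
$\lambda(s_j)\neq0$ for some $j$.

Make $s_j$ transverse to $\Sigma$, cut it along the circles of
$s_j^{-1}(\Sigma)$, and cap the two sides of each cut with copies of a
singular disk in $\Sigma$. This expresses $s_j$, up to homology, as a sum
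of singular spheres which can be pushed off $\Sigma$. So for some
component $Z$ of $\Int V-\Sigma$, the homomorphism
$\pi_2(Z)\to{\bf Z}$ induced by $\lambda$ is non-zero. Its kernel is
$\pi_1(Z)$-invariant, and the sphere theorem gives an embedded sphere
$R\subset Z$ with $\lambda(R)\neq0$. As $\lambda$ vanishes on the spheres
of $\Sigma$, the class of $R$ is independent of theirs. This contradicts
the maximality of $\Sigma$. $\Box$

\section{Proof of Proposition 2.3}
Exhaust $U$ by sphere-bounded submanifolds $N_i\subset\Int N_{i+1}$. Let
$g:M\to U$ engulf $N_i$, with $M$ simply connected, and let $E$ be a
component of the finite covering $g^{-1}(N_i)$ of $N_i$. The composition
\[ \pi_1(E)\to\pi_1(N_i)\to\pi_1(U) \]
is injective by Remark 2.1, and it factors through $\pi_1(M)=1$. So $E$
is simply connected and $\pi_1(N_i)$ is finite.

Now $\pi_1(N_i)$ is a free factor of the finite group $\pi_1(N_{i+1})$.
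A free product of two non-trivial groups is infinite, so this factor is
trivial or is the whole group. After discarding finitely many $N_i$, we
may therefore assume that $\pi_1(N_1)\to\pi_1(U)$ is an isomorphism.

Cap off $\bd N_1$ with balls to obtain a closed orientable manifold $Q$
with finite fundamental group. Enclose the caps in the interior of a
single ball of $Q$, and let $Q_0\subset\Int N_1$ be the closure of its
complement. Then $U=W\#Q$, where $W$ is obtained from $U$ by replacing
$Q_0$ with a ball. Since $\pi_1(U)=\pi_1(W)*\pi_1(Q_0)$ and
$\pi_1(Q_0)\to\pi_1(U)$ is onto, $W$ is simply connected. The same
replacement, made in each $N_i$, shows that $W$ is simple-ended. By
Remark 2.1 it is s.c.i. $\Box$

\begin{small}
\begin{thebibliography}{99}

\bibitem{BM} S.G.~Brick and M.L.~Mihalik, {\em The QSF property for
groups and spaces}, Math. Z. {\bf 220} (1995), 207--217.

\bibitem{Fun} L.~Funar, {\em On proper homotopy type and the simple
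connectivity at infinity of open 3-manifolds}, Atti Sem. Mat. Fis. Univ.
Modena {\bf 49} (2001), 15--29.

\bibitem{FG} L.~Funar and S.~Gadgil, {\em On the geometric simple
connectivity of open manifolds}, Int. Math. Res. Not. 2004, no.~24,
1193--1248.

\bibitem{FT} L.~Funar and T.L.~Thickstun, {\em On open 3-manifolds proper
homotopy equivalent to geometrically simply connected polyhedra},
Topology Appl. {\bf 109} (2001), 191--200; arXiv:math/9810098.

\bibitem{HP} A.~Haefliger and V.~Po\'enaru, {\em La classification des
immersions combinatoires}, Publ. Math. IH\'ES {\bf 23} (1964), 75--91.

\bibitem{He} J.~Hempel, {\em 3-Manifolds}, Ann. of Math. Studies
{\bf 86}, Princeton Univ. Press, 1976.

\bibitem{OP} D.E.~Otera and V.~Po\'enaru, {\em Topics in geometric group
theory. Part I}, arXiv:1804.05216.

\bibitem{Pa} C.D.~Papakyriakopoulos, {\em On Dehn's lemma and the
asphericity of knots}, Ann. of Math. {\bf 66} (1957), 1--26.

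\bibitem{Po1} V.~Po\'enaru, {\em On the equivalence relation forced by
the singularities of a non-degenerate simplicial map}, Duke Math. J.
{\bf 63} (1991), 421--429.

\bibitem{Po2} V.~Po\'enaru, {\em Killing handles of index one stably and
$\pi_1^{\infty}$}, Duke Math. J. {\bf 63} (1991), 431--447.

\bibitem{St1} J.R.~Stallings, {\em Topology of finite graphs}, Invent.
Math. {\bf 71} (1983), 551--565.

\bibitem{St2} J.R.~Stallings, {\em Brick's quasi-simple filtrations for
groups and 3-manifolds}, in: Geometric Group Theory, Vol.~1, London Math.
Soc. Lecture Note Ser. {\bf 181}, 1993, 188--203.

\bibitem{Wa} C.T.C.~Wall, {\em Open 3-manifolds which are 1-connected at
infinity}, Quart. J. Math. Oxford {\bf 16} (1965), 263--268.

\bibitem{Wh} J.H.C.~Whitehead, {\em On 2-spheres in 3-manifolds}, Bull.
Amer. Math. Soc. {\bf 64} (1958), 161--166.

\end{thebibliography}
\end{small}

\end{document}
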